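\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Quantum computation using weak nonlinearities: the limit set by photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We investigate how small the error of weak-nonlinearity-based two-qubit gates can be made when photons are lost in the nonlinear medium. Let $\chi$ be the cross-Kerr coupling, $\gamma$ and $\gamma_s$ the decay rates of the probe and of the qubit photons, and $N$ the mean photon number of the probe. It is shown that, to leading order, no adaptive scheme can entangle two separately routed single photons with an error below $\gamma_s\gamma/(\chi^2N)$. A two-mode squeezed probe with on/off detection {\it attains this limit} up to the factor $1+2\chi/\gamma$, which is $1.025$ for a typical fiber. A parity gate for arbitrary inputs costs at most twice as much. The error of earlier gates of this type falls only as $N^{-1/2}$, and we prove that coherent probe pulses cannot do better. With a squeezed probe, even homodyne detection gives an error of order $(\ln N)/N$, using four pulses on average.
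\end{abstract}

\maketitle

\section{Introduction}

Photon loss is the main source of decoherence in optical quantum information processing. It is especially harmful to gates that rely on a cross-Kerr medium, because the nonlinear coupling $\chi$ of an optical fiber is far below its energy decay rate $\gamma$. Two single photons are then absorbed long before they acquire a useful conditional phase.

The weak-nonlinearity approach avoids this problem by letting each photon interact with a bright probe \cite{NM04,Barrett05,Munro05}. Its basic element is the two-qubit parity gate. Jeong \cite{Jeong06} showed that the decoherence of this gate vanishes with growing probe amplitude $\alpha$ if photon number resolving detection is used, while the original homodyne version deteriorates. In the successful version the interaction time is $\pi/(\chi\alpha)$. Both the dephasing and the probability of losing a qubit photon are then of order $\gamma/(\chi\alpha)$. Measurement-free gates \cite{Spiller06,Louis08} need interaction times of the same order. Barrett and Milburn \cite{BM06} suppressed the dephasing with homodyne detection by dividing the gate into many rounds, but this lengthens the time during which the qubits can decay. A ring cavity for the probe has also been proposed \cite{Wang12}.

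Squeezing the probe has been considered as a remedy for self-phase modulation \cite{Kok08} and as a way to sharpen Kerr quantum non-demolition (QND) measurements \cite{Balybin,Salykina}. Recently, Tiwari {\it et al.} \cite{Tiwari} obtained an error of order $e^{-2r}\gamma/\chi$ with squeezing parameter $r$. They repeatedly squeeze both qubit modes along the medium, so that the qubits themselves become bright fields. For gates whose qubits remain single photons, the best total error known to us scales as $N^{-1/2}$, where $N=\alpha^2$, and we know of no lower bound.

In this paper, we determine the optimal error for such gates. It is set by
\begin{equation}
\epsilon_0=\frac{\gamma_s\gamma}{\chi^2N},
\label{eps0}
\end{equation}
where $\gamma_s$ is the decay rate of a qubit photon in the medium. We construct a gate that entangles two photons in a shared medium with error $[1+2\chi/\gamma+o(1)]\epsilon_0$, and that measures the parity of an arbitrary input with at most twice this error. The $1/N$ scaling survives when each medium holds only one qubit mode, as in Ref.~\cite{Jeong06}. Up to a logarithm, it also survives homodyne detection. We then prove that no scheme with separately routed photons has an error below $(1-2\sqrt{\epsilon_0})\epsilon_0$, whatever probe states, measurements and feedforward it uses. The same argument shows that the $1/\alpha$ law is the best possible for coherent probe pulses.

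\section{The two-qubit parity gate using squeezed probes}
\label{sec:gate}

Two photons $a$ and $b$ carry polarization qubits. Inside a medium they couple to a probe mode $p$ through
\begin{equation}
H_K=\hbar\chi\,\hat n\,\hat n_p,
\label{HK}
\end{equation}
where $\hat n$ counts the qubit photons in the medium and $\hat n_p=\hat a_p^\dagger\hat a_p$. The probe decays into vacuum at rate $\gamma$, and a qubit photon is absorbed at rate $\gamma_s$. As in Ref.~\cite{Jeong06}, everything outside the media is ideal. In asymptotic statements, $\chi$, $\gamma$ and $\gamma_s$ are fixed and positive, and $N\to\infty$.

We consider two tasks. The first, for which decoherence was evaluated in Ref.~\cite{Jeong06}, is to turn the state $(|H\rangle+|V\rangle)_a(|H\rangle+|V\rangle)_b/2$ into
\begin{equation}
|\Phi\rangle=\frac{1}{\sqrt2}\big(|HH\rangle+|VV\rangle\big).
\label{bell}
\end{equation}
Its error is $\epsilon_E=1-\langle\Phi|\rho|\Phi\rangle$, where $\rho$ is the output state. The second task is to measure the projectors $\Pi_0=|HH\rangle\langle HH|+|VV\rangle\langle VV|$ and $\Pi_1=1-\Pi_0$ on an unknown input. Its error $\epsilon_G$ is one minus the smallest fidelity $F=\|\sqrt\rho\sqrt\sigma\|_1^2$ between the actual and ideal outputs. These outputs include the reported parity and any reference system. There is no postselection, so a lost photon counts as an error. A parity gate followed by a conditional polarization flip performs the first task with $\epsilon_E\le\epsilon_G$.

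The original gate must distinguish the probe phase $0$ from $\pm\theta$ without distinguishing $+\theta$ from $-\theta$. We remove this requirement by giving each photon two paths, labeled $0$ and $1$. Only path $1$ enters the medium, with both polarizations, and the probe merely {\it counts} the photons there. The gate has three steps.

(i) Beam splitters put each photon into the path state $\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle$, and the total number $n$ in paths $1$ is counted. If $n=0$ or $2$, both paths are known and the step is repeated, up to $J$ attempts in all. If $n=1$, the path state is $(|01\rangle+|10\rangle)/\sqrt2$. The polarizations are untouched.

(ii) A polarizing beam splitter exchanges the two paths of each photon if it is vertically polarized. Writing $x,y=0,1$ for $H,V$, the input $|x,y\rangle$ becomes
\begin{equation}
|x,y\rangle\otimes\frac{|x,y\oplus1\rangle+|x\oplus1,y\rangle}{\sqrt2}.
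\label{step2}
\end{equation}

(iii) The number in path $1$ is counted for each photon in turn, while the other photon bypasses the medium. By Eq.~(\ref{step2}), the results $j,k$ act on the polarizations as $\Pi_{j\oplus k\oplus1}/\sqrt2$. This is an exact parity measurement. For either parity, the mean of $j+k$ is one.

The first task needs only step (i), with both photons rotated to $H$, followed by a conversion of path to polarization. The ingredients of this circuit are known. Step (i) is entanglement generation by a half-parity measurement \cite{Martin15}, in the weak-excitation form of Ref.~\cite{Cabrillo} when $q\ll1$. Steps (ii) and (iii) follow the nonlocal gates of Ref.~\cite{Eisert}. Path qubits were used in weak-Kerr gates in Ref.~\cite{Lin}.

We treat two geometries. In a {\it shared medium}, all qubit modes of paths $1$ cross one medium together, as distinguishable modes. With {\it separate media}, each medium holds one qubit mode and the probe crosses the media in turn. Let $m$ be the number of media, so that $m=1$ in the first case and $m=4$ in the second ($m=2$ suffices for the first task). Each medium has transit time $\tau$. With $\theta=\chi\tau$ and $\eta=e^{-m\gamma\tau}$, the probe leaves as
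\begin{equation}
\hat a_{\rm out}=\sqrt\eta\,e^{-in\theta}\hat a_p+\sqrt{1-\eta}\,\hat e,
\label{io}
\end{equation}
where $\hat e$ is a vacuum mode.

Suppose first that the probe is a displaced half of a two-mode squeezed vacuum whose idler $i$ is retained:
\begin{equation}
\begin{aligned}
\hat a_p&=\alpha+\hat u\cosh r+\hat v^\dagger\sinh r,\\
\hat a_i&=\hat v\cosh r+\hat u^\dagger\sinh r .
\end{aligned}
\end{equation}
Here $\hat u$ and $\hat v$ are vacuum modes, $\alpha$ is real, and $N=\alpha^2+\sinh^2r$. We use a nulling receiver, of the kind known from quantum sensing \cite{Gong,Shi}. A displacement and a second two-mode squeezer produce the mode
\begin{equation}
\hat d=\frac{\hat a_{\rm out}-\sqrt\eta\,(\alpha+\hat a_i^\dagger\tanh r)}{\sqrt{1-\eta\tanh^2r}},
\label{null}
\end{equation}
which is sent to an on/off detector. The numerator of Eq.~(\ref{null}) equals
\begin{equation}
\sqrt\eta\,(e^{-in\theta}-1)(\alpha+\hat v^\dagger\sinh r)
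\end{equation}
plus a combination of the annihilation operators $\hat u$ and $\hat e$. For $n=0$, mode $d$ is therefore in the vacuum and never clicks, in spite of the loss. For $n=1$, it is in a displaced thermal state, with amplitude $\beta$ and thermal occupation $\nu$ satisfying
\begin{equation}
\mu\equiv|\beta|^2+\nu=\frac{4N\sin^2(\theta/2)}{\eta^{-1}-1+{\rm sech}^2r}.
\label{mu}
\end{equation}
Since $e^{-x}\le1/(1+x)$ for $x\ge0$, the probability of no click is
\begin{equation}
\frac{e^{-|\beta|^2/(1+\nu)}}{1+\nu}\le\frac1{1+\mu}.
\label{noclick}
\end{equation}
One count consists of sending fresh pulses until a click occurs or $K$ pulses have been sent. We report $n=1$ after a click and $n=0$ otherwise. The case $n=2$ will be made rare by choosing $q$ small.

Homodyne detection can be used instead, with the single-mode probe $\hat a_p=\alpha+\hat u\cosh r+\hat u^\dagger\sinh r$, for which again $N=\alpha^2+\sinh^2r$. After a fixed phase shift by $\theta$, we measure $\hat Y=(\hat a_{\rm out}-\hat a_{\rm out}^\dagger)/2i$. The result is Gaussian. Its mean is $\sqrt\eta\,\alpha\sin[(1-n)\theta]$, and its variance is at most $\eta S/4$, where
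\begin{equation}
S=e^{-2r}+\theta^2e^{2r}+\eta^{-1}-1.
\label{S}
\end{equation}
We place thresholds at $\pm\frac12\sqrt\eta\,\alpha\sin\theta$. A Gaussian variable deviates from its mean by more than $x$ standard deviations with probability at most $e^{-x^2/2}$. A single pulse thus identifies $n=0,1,2$ with error probability
\begin{equation}
P_{HD}\le\exp\Big(-\frac{\alpha^2\sin^2\theta}{2S}\Big).
\label{PHD}
\end{equation}

\section{Decoherence in the squeezed-probe parity gate}
\label{sec:upper}

Before each count we apply the phase $e^{i\xi\hat n}$, with $\xi$ drawn uniformly from $\{0,2\pi/3,4\pi/3\}$ and then discarded. This is equivalent to an unread measurement of $\hat n$. Every count therefore has a definite true value, and the probabilities of failures can be added. We say that the gate {\it fails} if a qubit photon is absorbed, a count is wrong, or all $J$ attempts are unsuccessful.

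Consider the shared medium first. In the absence of qubit loss, the state of the probe, idler and environment depends on the qubits only through $n$. The amplitude for no qubit loss in one pulse, $e^{-n\gamma_s\tau/2}$, also depends only on $n$. Hence {\it probe loss causes no dephasing} within a sector of fixed $n$, and a run without failure is exact. Let $P_f$ bound the failure probability for both parities. Then the actual and ideal outputs obey $\rho\ge(1-P_f)\sigma$, so the error is at most $P_f$.

With on/off detection, an attempt with $n=0$ is always counted correctly and exposes no qubit photon to loss. The probability that all $J$ attempts have $n=0$ is $(1-q)^{2J}$. The first attempt with $n\ne0$ has $n=2$ with probability $q/(2-q)\le q$, and we regard this as a failure. By Eq.~(\ref{noclick}), a count with $n=1$ takes at most $1+1/\mu$ pulses on average and misses the photon with probability at most $(1+\mu)^{-K}$. Each of these pulses absorbs the photon with probability at most $\gamma_s\tau$. Step (i) contains at most one such count before any failure, and step (iii) contains one on average. Therefore
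\begin{equation}
\epsilon_E\le P_1,\qquad\epsilon_G\le2P_1,
\label{onoff}
\end{equation}
where
\begin{equation}
P_1=\gamma_s\tau\Big(1+\frac1\mu\Big)+q+(1-q)^{2J}+(1+\mu)^{-K}.
\label{P1}
\end{equation}
The choices $q=N^{-2}$, $J=\lceil N^2\ln N\rceil$ and $K=\lceil2\ln N/\ln(1+\mu)\rceil$ make each of the last three terms at most $N^{-2}$.

We now set $\tau=1/(\chi\sqrt N\cosh r)$. Both $\theta$ and $\gamma\tau$ are then $O(N^{-1/2})$, and Eq.~(\ref{mu}) gives
\begin{equation}
P_1\le[1+o(1)]\Big(m\epsilon_0+\frac{2\gamma_s}{\chi\sqrt N\cosh r}\Big),
\label{tradeoff}
\end{equation}
uniformly in $r$. For $r=0$ this is the familiar $1/\alpha$ law. For an undisplaced two-mode squeezed vacuum, $\cosh^2r=N+1$ and
\begin{equation}
P_1\le\Big[m+\frac{2\chi}{\gamma}+o(1)\Big]\epsilon_0 .
\label{tmsv}
\end{equation}
We have kept $m$ in these expressions for later use.

With homodyne detection we take $q=1/2$ and one pulse per count. Each attempt succeeds with probability $1/2$ and exposes one photon on average. Up to the first failure, the gate uses at most four pulses and exposes a photon at most three times on average. Thus
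\begin{equation}
\epsilon_G\le3\gamma_s\tau+4P_{HD}+2^{-J}.
\label{hd1}
\end{equation}
Let $J=\lceil\log_2N\rceil$ and
\begin{equation}
\tau=\frac{2(m\gamma+2\chi)\ln N}{\chi^2N},\qquad e^{-2r}=\theta .
\end{equation}
Then $\sinh^2r\le1/(4\theta)\le N/(16\ln N)$ and $S=(m\gamma+2\chi)\tau[1+O(\gamma\tau)]$. The ratio $\alpha^2\sin^2\theta/(2S)$ in Eq.~(\ref{PHD}) is at least $\ln N-1/16-o(1)$, so $P_{HD}=O(1/N)$ and
\begin{equation}
\epsilon_G\le\Big[6m+\frac{12\chi}{\gamma}+o(1)\Big]\epsilon_0\ln N .
\label{hd2}
\end{equation}

So far we have assumed a shared medium. With separate media, a lost probe photon carries some information about {\it which} medium held a qubit photon, and this does cause dephasing. We now show that it is negligible for the probes of Eqs.~(\ref{tmsv}) and (\ref{hd2}).

Let $c$ label the occupied qubit modes, and let $\varphi_c(t)$ be the phase acquired by the probe at time $t\in[0,m\tau]$. The final phase $n\theta$ is the same for all $c$ with the same $n$. We compare the gate with an auxiliary one in which the phase grows uniformly, as $n\theta t/(m\tau)$. The analysis above applies to the auxiliary gate with the given $m$. A probe photon absorbed at time $t$ carries the current phase into the environment mode $\hat e(t)$. After one pulse, the states of the two gates therefore differ by $e^{-i\hat\Theta_c}$, where
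\begin{equation}
\hat\Theta_c=\int_0^{m\tau}\Big[\varphi_c(t)-\frac{n\theta t}{m\tau}\Big]\hat e^\dagger(t)\hat e(t)\,dt .
\end{equation}

Each incident probe photon is absorbed independently, with probability $\ell=1-\eta\le m\gamma\tau$. Given the incident photon number, $\Theta_c$ is a sum of that many independent and identically distributed terms. Each term has magnitude at most $2\theta$ and is nonzero with probability at most $\ell$. The law of total variance gives
\begin{equation}
{\rm Var}\,\Theta_c\le\delta^2\equiv4\theta^2\big(\ell N+\ell^2\,{\rm Var}\,n_p\big),
\label{delta}
\end{equation}
where ${\rm Var}\,n_p$ refers to the incident pulse. The mean of $\Theta_c$ is a sum over the occupied qubit modes, so fixed phase shifters remove it. Because $|e^{-ix}-1|\le|x|$, one pulse then differs from its auxiliary version by at most $\delta$ in norm. It does not differ at all when $n=0$.

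To add up these differences, we purify both gates and keep the true counts in a hidden record. We stop each gate at its first failure and mark its output as useless, which cannot increase the fidelity. At most $M$ pulses then meet a qubit photon, with $M=3K$ for on/off detection and $M=J+2$ for homodyne detection. Replace these pulses by their auxiliary versions one at a time. Branches with different records are orthogonal, so each replacement changes the final vector by at most $\delta$. Since $\sqrt{1-F}$ is a metric that does not increase under partial traces \cite{Gilchrist}, either error obeys
\begin{equation}
\sqrt\epsilon\le\sqrt{\epsilon_{\rm aux}}+M\delta,
\label{hybrid}
\end{equation}
where $\epsilon_{\rm aux}$ is the failure bound of the auxiliary gate.

For the two-mode squeezed vacuum, ${\rm Var}\,n_p=N(N+1)=\theta^{-2}$ and $\ell=O(1/N)$, so that $\delta=O(1/N)$. Moreover $\mu\to1/(1+m\gamma/\chi)$, so that $M=O(\ln N)$. For the homodyne probe, ${\rm Var}\,n_p=\alpha^2e^{2r}+\frac12\sinh^22r\le N/\theta+1/(8\theta^2)$. Both $\theta$ and $\ell$ are $O(N^{-1}\ln N)$, so that $\delta^2=O(N^{-2}\ln^3N)$, and again $M=O(\ln N)$. In both cases $M\delta=o(N^{-1/2})$. {\it The bounds (\ref{onoff}) with (\ref{tmsv}), and the bound (\ref{hd2}), therefore hold for separate media as well.}

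\section{Decoherence in any weak-nonlinearity-based gate}
\label{sec:lower}

We now consider an arbitrary scheme for the first task and write $\epsilon=\epsilon_E$. A lower bound for this task also applies to $\epsilon_G$. A scheme is a finite sequence of steps of three kinds, each of which may depend on all earlier measurement results:

(a) passive linear optics on the modes of one qubit photon;

(b) any operation or measurement on the {\it apparatus}, which comprises the probes, idlers and arbitrary ancillas;

(c) the passage of a probe through a medium together with any set of modes of the qubit photons.

\noindent
During a passage, any further Hamiltonian may act on the apparatus, for example a drive or self-phase modulation. If several probe modes share the medium, $\hat n_p$ is their total photon number.

We may stop the scheme as soon as a qubit photon is absorbed, since this does not change $\epsilon$. Let $\hat P_a$ project onto the states in which the scheme is still running and photon $a$ is in a medium, and define $\hat P_b$ likewise. Then $\hat n=\hat P_a+\hat P_b$, and the mean time that the qubit photons spend in the media is $\bar t=\int\langle\hat n\rangle dt$. One of them is lost with probability $\gamma_s\bar t$, so
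\begin{equation}
\epsilon\ge\gamma_s\bar t .
\label{loss}
\end{equation}

We say that the probe has mean photon number $N$ and spread $\Delta$ if
\begin{equation}
\int\langle\hat n\,\hat n_p\rangle dt\le N\bar t,\qquad
\int\langle\hat n\,(\hat n_p-\bar n)^2\rangle dt\le\Delta^2\bar t .
\label{budget}
\end{equation}
Here $\bar n$ is any real function of time and of the earlier results. Thus $N$ and $\Delta$ describe the probe as the qubit photons meet it. Both conditions hold if every pulse is freshly prepared with mean at most $N$ and variance at most $\Delta^2$, where $\Delta^2\ge N$. Indeed, $H_K$ leaves the number statistics unchanged, and a transmission $\eta'$ leaves a variance of at most $\eta'^2\Delta^2+\eta'(1-\eta')N\le\Delta^2$.

The idea is to compare the scheme with a fictitious process that cannot entangle photon $a$. Overlaps of this kind are used in bounds on lossy measurements \cite{Massar,Escher,Gammelmark}, and the replacement of a noisy coupling by measurement and feedback appears in Ref.~\cite{Kafri}. We also let the fictitious process {\it absorb} the photon. This makes the bound depend only on the time $\bar t$ of the real scheme.

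Let $|\psi\rangle$ be the pure state of the photons, apparatus and environment, with all measurement results copied into the environment. In a short part of a passage it evolves as $|\psi\rangle\to\sum_j\hat A_j|\psi\rangle|j\rangle$, where $|j\rangle$ are orthonormal states of a fresh environment mode. The operator $\hat A_0$ describes the evolution without loss, $\hat A_1=\sqrt{\gamma dt}\,\hat a_p$ describes the loss of a probe photon, and the others describe qubit loss. Define a second vector $|\phi\rangle$, with the same initial value, by the replacements
\begin{equation}
\begin{aligned}
\hat A_0'&=\hat A_0+(i\chi\hat n_p-z)\hat P_a\,dt,\\
\hat A_1'&=\hat A_1\,(1-\hat P_a+w\hat P_a),
\end{aligned}
\label{fict}
\end{equation}
where $|w|\le1$ and ${\rm Re}\,z\ge0$. For several probe modes, each loss operator is modified as $\hat A_1$ is. All other operators and steps are unchanged.

The first line of Eq.~(\ref{fict}) removes the Kerr coupling of photon $a$. To first order in $dt$, every $\hat A_j'$ is then a product of an operator on photon $a$ and an operator on the rest. Steps (a) and (b) are local operations with classical communication. The unnormalized state of the two photons derived from $|\phi\rangle$ is thus {\it separable} at all times.

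Evaluating $\sum_j\hat A_j'^\dagger\hat A_j$ and $\sum_j\hat A_j'^\dagger\hat A_j'$ to first order in $dt$, we find
\begin{equation}
\frac{d}{dt}\langle\phi|\psi\rangle=\langle\phi|\hat P_a\hat R|\psi\rangle,\quad
\frac{d}{dt}\langle\phi|\phi\rangle=-\langle\phi|\hat P_a\hat G|\phi\rangle,
\label{rates}
\end{equation}
with
\begin{equation}
\begin{aligned}
\hat R&=[\gamma(w^*-1)-i\chi]\,\hat n_p-z^*,\\
\hat G&=\gamma(1-|w|^2)\,\hat n_p+2\,{\rm Re}\,z .
\end{aligned}
\end{equation}
Steps (a) and (b) apply the same isometry to both vectors and change neither quantity. Let $1-Q$ be the final value of $\langle\phi|\phi\rangle$, so that $Q=\int\langle\phi|\hat P_a\hat G|\phi\rangle dt$. The operators $\hat P_a$, $\hat R$ and $\hat G$ commute. The Cauchy--Schwarz inequality therefore gives, at the end of the scheme,
\begin{equation}
|1-\langle\phi|\psi\rangle|\le\sqrt{Q\Lambda_a},\quad
\Lambda_a=\int\langle\psi|\hat P_a\frac{|\hat R|^2}{\hat G}|\psi\rangle dt .
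\label{CS}
\end{equation}
For the choices below, $\hat R$ vanishes wherever $\hat G$ does, and the ratio is then taken to be zero.

Next we bound the same overlap from above. Assume $\epsilon\le1/4$. A separable state has fidelity $f\le1/2$ with $|\Phi\rangle$. Splitting both vectors with the projector $|\Phi\rangle\langle\Phi|$ yields
\begin{equation}
\begin{aligned}
|\langle\phi|\psi\rangle|^2&\le(1-Q)\Big[\sqrt{f(1-\epsilon)}+\sqrt{(1-f)\epsilon}\,\Big]^2\\
&\le(1-Q)\Big(\frac12+\sqrt\epsilon\Big),
\end{aligned}
\label{sep}
\end{equation}
because the square bracket increases with $f$ for $f\le1-\epsilon$. Combining Eqs.~(\ref{CS}) and (\ref{sep}) and using the Cauchy--Schwarz inequality once more, we obtain
\begin{equation}
\begin{aligned}
1&\le\sqrt{Q\Lambda_a}+\sqrt{(1-Q)\big(\tfrac12+\sqrt\epsilon\big)}\\
&\le\sqrt{\Lambda_a+\tfrac12+\sqrt\epsilon}.
\end{aligned}
\label{half}
\end{equation}
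The unknown $Q$ has dropped out. The same argument applies to photon $b$, so
\begin{equation}
\Lambda_a+\Lambda_b\ge1-2\sqrt\epsilon .
\label{key}
\end{equation}
This inequality holds trivially for $\epsilon>1/4$.

It remains to choose $w$ and $z$. Let $s=\chi/\gamma$, and take first $z=0$ and $w=1/(1+is)$. Then $\hat R=-\gamma s^2w^*\hat n_p$ and $\hat G=\gamma s^2|w|^2\hat n_p$, so that $|\hat R|^2/\hat G=\chi^2\hat n_p/\gamma$. By Eq.~(\ref{budget}), $\Lambda_a+\Lambda_b\le\chi^2N\bar t/\gamma$.

Take next $w=1$ and $z=\chi(\Delta+i\bar n)$. Then $|\hat R|^2/\hat G=\chi[\Delta^2+(\hat n_p-\bar n)^2]/(2\Delta)$, so that $\Lambda_a+\Lambda_b\le\chi\Delta\,\bar t$.

With Eqs.~(\ref{loss}) and (\ref{key}), the two choices give $\epsilon\ge x(1-2\sqrt\epsilon)$ for $x=\epsilon_0$ and for $x=\epsilon_1\equiv\gamma_s/(\chi\Delta)$. Either $\epsilon\ge x$ or $\sqrt\epsilon<\sqrt x$, and in both cases $\epsilon\ge x(1-2\sqrt x)$. Hence {\it every scheme satisfies}
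\begin{equation}
\epsilon\ge(1-2\sqrt{\epsilon_0})\,\epsilon_0,\qquad
\epsilon\ge(1-2\sqrt{\epsilon_1})\,\epsilon_1 .
\label{lower}
\end{equation}
These bounds involve no expansion in $1/N$ or in $\chi/\gamma$.

Together with Eqs.~(\ref{onoff}) and (\ref{tmsv}) for $m=1$, this gives our main result. {\it The least errors over all schemes with mean probe photon number $N$ obey}
\begin{equation}
\begin{aligned}
1-2\sqrt{\epsilon_0}&\le\frac{\inf\epsilon_E}{\epsilon_0}\le1+\frac{2\chi}{\gamma}+o(1),\\
1-2\sqrt{\epsilon_0}&\le\frac{\inf\epsilon_G}{\epsilon_0}\le2+\frac{4\chi}{\gamma}+o(1).
\end{aligned}
\label{main}
\end{equation}
For a weak nonlinearity, $\chi\ll\gamma$, the first line fixes the optimal constant as well as the scaling.

The second bound in Eq.~(\ref{lower}) shows that coherent probes are not enough. Coherent pulses have $\Delta=\alpha$, so their error is at least $\gamma_s/(\chi\alpha)$ to leading order, for any measurement and any number of rounds. Up to a constant, this covers every gate in which the probe is, for each qubit configuration, a coherent state within a bounded distance of a common amplitude. The gate of Ref.~\cite{Jeong06} loses a qubit photon with probability $\pi\gamma_s/(\chi\alpha)$, so its scaling is optimal in this class. Table~\ref{table1} compares these expressions for the two fibers considered there.

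Intermediate squeezing is also settled up to a constant. The displaced two-mode probe has variance $\alpha^2\cosh2r+\sinh^2r\cosh^2r\le2N\cosh^2r$. For $\sqrt N\le\Delta\le\sqrt2N$, we choose $\cosh^2r=\max\{1,\Delta^2/2N\}$, which respects Eq.~(\ref{budget}). In a shared medium, Eq.~(\ref{tradeoff}) then gives $\epsilon_E\le[1+o(1)](\epsilon_0+2\sqrt2\,\epsilon_1)$. To leading order, this is within a factor $1+2\sqrt2$ of the larger bound in Eq.~(\ref{lower}).

\begin{table}
\caption{\label{table1}
Leading-order errors for producing the state (\ref{bell}) with $\gamma_s=\gamma$, evaluated from the closed formulas. The columns give (A) the qubit loss alone in the gate of Ref.~\cite{Jeong06}, $\pi\gamma/(\chi\sqrt N)$; (B) the limit for coherent pulses, $\gamma/(\chi\sqrt N)$; (C) the general limit $\epsilon_0$; and (D) the error $(1+2\chi/\gamma)\epsilon_0$ reached in a shared medium. All errors are in units of $10^{-6}$.}
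\begin{ruledtabular}
\begin{tabular}{cccccc}
$\chi/\gamma$ & $\sqrt N$ & (A) & (B) & (C) & (D)\\
\hline
0.0125 & $3\times10^3$ & 84000 & 27000 & 711 & 729\\
       & $3\times10^4$ & 8400 & 2700 & 7.11 & 7.29\\
\hline
0.0303 & $3\times10^3$ & 35000 & 11000 & 121 & 128\\
       & $3\times10^4$ & 3500 & 1100 & 1.21 & 1.28
\end{tabular}
\end{ruledtabular}
\end{table}

Some gates interfere the two qubit photons with each other \cite{Barrett05,Wang12}. Allowing this in step (a) can change only the constants. We decouple both photons at once, replacing $\hat P_a$ by $\hat n$ in $\hat A_0'$ and setting $\hat A_1'=\hat A_1w^{\hat n}$. These operators act on the photons as linear filters. On each trajectory without qubit loss, the photons therefore stay in a state of the form $\hat c_1^\dagger\hat c_2^\dagger|0\rangle$, where $\hat c_1$ and $\hat c_2$ are linear in the mode operators. The symmetric coefficient matrix of such a state has rank at most two, while that of $|\Phi\rangle$ has four equal singular values. Thus $f\le1/2$ again.

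Equations (\ref{rates})--(\ref{half}) now hold with $\hat P_a\hat R$ and $\hat P_a\hat G$ replaced by
\begin{equation}
\begin{aligned}
&\gamma\hat n_p\big[(w^*)^{\hat n}-1\big]-(i\chi\hat n_p+z^*)\hat n,\\
&\gamma\hat n_p\big(1-|w|^{2\hat n}\big)+2\hat n\,{\rm Re}\,z .
\end{aligned}
\end{equation}
For $n=1$ the ratio $|R|^2/G$ is as before. For $n=2$, the first choice of $w$ and $z$ multiplies this value by $(9+4s^2)/(2+s^2)\le9/2$, and the second multiplies it by $2$. The single inequality $\Lambda\ge\frac12-\sqrt\epsilon$ then gives Eq.~(\ref{lower}) with $\epsilon_0$ replaced by $2\epsilon_0/9$ and $\epsilon_1$ by $\epsilon_1/2$.

\section{Discussions}

In the weak-nonlinearity-based scheme, the error caused by photon loss can fall as $1/N$ rather than $1/\sqrt N$, and it cannot fall faster. The reason is geometric. A qubit photon moves the probe through a distance $\chi\sqrt N\tau$ in phase space. For a coherent probe this distance must exceed the vacuum width, which requires $\tau\sim1/(\chi\sqrt N)$. For a strongly squeezed probe it need only exceed the noise $\sqrt{\gamma\tau}$ that enters through loss, which requires $\tau\sim\gamma/(\chi^2N)$. The latter scale is familiar from lossy phase estimation \cite{Massar,Escher}. Our gate reaches it because the probe only counts photons, so that its large antisqueezed fluctuations leave the qubits coherent. The same design shows that homodyne detection is not in itself an obstacle.

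Equation (\ref{main}) is a limit of principle, and approaching it is very demanding. By Eq.~(\ref{tradeoff}) it requires $\cosh r\gg\chi\sqrt N/\gamma$, which is $375$ in the second row of Table~\ref{table1}, whereas $15$~dB of squeezing gives $\cosh r\approx2.9$. Any fixed probe loss outside the media also lowers $\eta$ in Eqs.~(\ref{mu}) and (\ref{S}). It caps the useful squeezing, and our gates then return to the $1/\alpha$ law at large $\alpha$.

Note also that $N$ measures the brightness of the probe and not the total energy used. The on/off gate makes about $1/(2q)$ attempts, nearly all with an empty medium. The homodyne gate needs only four pulses on average, at the price of a logarithm.

The lower bound assumes that the qubit photons meet only passive optics and the coupling (\ref{HK}). It does not cover ancilla photons or detectors in their modes. Nor does it cover squeezing of those modes, and the error estimate of Ref.~\cite{Tiwari} does lie below $\epsilon_0$, by a factor of order $\chi/\gamma$, when each qubit mode holds about $N$ photons. Within our class, we have not determined the exact constant for the parity gate on arbitrary inputs. Equation (\ref{main}) leaves a factor of two.

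Finally, our gates were analyzed in the single-mode model of Ref.~\cite{Jeong06}. Self-phase modulation cannot invalidate Eq.~(\ref{lower}), but it would have to be compensated before the limit could be reached \cite{Kok08,Salykina}. The phase noise of a multimode medium with a finite response time \cite{Shapiro} lies outside this model and needs a separate treatment.

\end{document}
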